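\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bCi}{\mathbf{C}_{\infty}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the Bernstein inequality\\ on analytic Jordan arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotically sharp Bernstein-type inequality of Kalmykov and Nagy for polynomials on an analytic Jordan arc. It uses the maximum principle, Schwarz reflection and one contour integral. The argument is local, so it also proves the inequality on finite unions of smooth arcs and curves, as conjectured by Kalmykov, Nagy and Totik. On analytic arcs it improves the error term from $o(1)$ to $O(1/n)$.

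Classification (MSC 2020): 41A17, 30C10, 30C85
\end{abstract}

\section*{Introduction}

We write $\bCi:=\bC\cup\{\infty\}$, and $\|\cdot\|_K$ stands for the sup norm on a compact set $K\subset\bC$. Let $\Omega$ be the unbounded component of $\bCi\setminus K$. Its Green's function with pole at infinity is denoted by $g(z):=g_\Omega(z,\infty)$, and we put $g:=0$ outside $\Omega$. For $r>0$ we use the closed square
\[
S_r:=\{z\in\bC:\ |\re z|\le r,\ |\im z|\le r\}.
\]
For the basic notions of potential theory, see \cite{Ran95}.

We begin by bounding $f'(0)$, with the residue theorem, for a holomorphic function satisfying $|f(z)|\le e^{\sigma|\im z|}$ on a square. Next we expand $g$ to first order on each side of the arc. The Bernstein-Walsh estimate then shows that a polynomial bounded on the arc is, up to a factor close to $1$, such a function on a small square. These three steps, in Sections \ref{sec:square}--\ref{sec:proof}, are the entire proof of the main theorem of \cite{KN15}, which reads as follows.

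\begin{thm}[Kalmykov-Nagy]\label{thm:main}
Suppose that $K$ is an analytic Jordan arc and that $z_0\in K$ is different from its endpoints. Let $n_1,n_2$ be the unit normals to $K$ at $z_0$, and put
\[
a_j:=\frac{\partial g}{\partial n_j}(z_0),\qquad M:=\max(a_1,a_2).
\]
Then every polynomial $P_n$ of degree at most $n$ satisfies
\begin{equation}\label{eq:main}
|P_n'(z_0)|\le(1+o(1))\,nM\,\|P_n\|_K .
\end{equation}
Here $o(1)$ is a sequence that is determined by $K$ and $z_0$ and tends to $0$ as $n\to\infty$.
\end{thm}

Remark. The inequality was conjectured by Nagy and Totik \cite{NT13}. The proof in \cite{KN15} opens up the arc to a curve and transfers the problem to the Borwein-Erd\'elyi inequality for rational functions on the circle. The transfer needs the Gonchar-Grigorjan estimate, fast decreasing polynomials and approximation with interpolation. The simplest earlier proof that we know of, in \cite[Sections 3--5]{KNT17}, still rests on the open-up step, the Borwein-Erd\'elyi inequality, a Gonchar-Grigorjan type estimate and an approximation theorem. None of these tools is used here.

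The same method gives two stronger statements, which we have not found in the literature. They are proved in Section \ref{sec:more} and are not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:several}
Inequality \eqref{eq:main} remains true if $K$ is a finite union of disjoint $C^{1,\alpha}$ smooth Jordan arcs and curves, $0<\alpha<1$, and $z_0\in\partial\Omega$ is not an endpoint of any of the arcs.
\end{thm}

This confirms the conjectured answer to Problem 3 of the survey \cite{KNT21}. The known cases include one $C^2$ arc \cite{Tot17,KNT17}, unions of $C^2$ curves \cite{NT05}, and subsets of a line or a circle (see \cite{KNT21}).

\begin{thm}\label{thm:rate}
If, in Theorem \ref{thm:several}, $K$ is analytic near $z_0$, then there is a constant $C=C(K,z_0)$ such that, for all $n$ and all $P_n$ of degree at most $n$,
\[
|P_n'(z_0)|\le(nM+C)\,\|P_n\|_K .
\]
\end{thm}

Kalmykov and Nagy also showed that $M$ is the best constant in \eqref{eq:main}. For completeness, Section \ref{sec:sharp} verifies this in the setting of Theorem \ref{thm:main}.

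Our argument is closest to two earlier ones. In \cite[Proposition 3.1]{KNT17}, the Bernstein-Walsh estimate and Cauchy's formula on a circle of radius $1/n$ give a bound of order $n$ with a non-sharp constant. We reach the sharp constant by replacing the Cauchy kernel $1/z^2$ with $1/(z^2\cos\lambda z)$. In his work on Lebesgue constants, Tao \cite{Tao26} treats real polynomials on an interval as functions that are locally of exponential type, and proves Bernstein inequalities on rectangles for this purpose. We take the same point of view on an arc. An analogue of the expansion in Section \ref{sec:green}, for symmetric convex bodies in $\mathbf{R}^d$, is used in \cite{Hua26}.

\section{A Bernstein inequality on a square}\label{sec:square}

The next lemma is a local form of Bernstein's inequality for entire functions of exponential type; compare \cite[Theorem 1.6(i)]{Tao26}. Its proof is the classical residue computation behind the interpolation formulas of M. Riesz type (see \cite{DS37}, where P\'olya and Szeg\H{o} are cited), stopped at a finite contour.

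\begin{lem}\label{lem:square}
Let $r>0$ and $\sigma\ge0$. If $f$ is holomorphic in a neighborhood of $S_r$ and $|f(z)|\le e^{\sigma|\im z|}$ on $S_r$, then
\[
|f'(0)|\le\sigma+\frac7r .
\]
\end{lem}

\begin{proof}
Take the integer $m\ge1$ for which $\lambda:=m\pi/r$ lies in $(\sigma,\sigma+\pi/r]$, and write $y=\im z$. On the vertical sides of $S_r$ we have $|\cos\lambda z|=\cosh\lambda y$, and on the horizontal sides $|\cos\lambda z|\ge\sinh m\pi\ge e^{m\pi}/3$. Hence
\[
|f(z)|\le e^{\lambda|y|}\le3|\cos\lambda z|,\qquad z\in\partial S_r .
\]
The zeros of $\cos\lambda z$ in $S_r$ are $x_k=(2k+1)\pi/(2\lambda)$, $-m\le k<m$. By the residue theorem,
\[
f'(0)=\frac{4\lambda}{\pi^2}\sum_{k=-m}^{m-1}\frac{(-1)^kf(x_k)}{(2k+1)^2}
+\frac1{2\pi i}\int_{\partial S_r}\frac{f(z)}{z^2\cos\lambda z}\,dz .
\]
The $x_k$ are real, so $|f(x_k)|\le1$. Since $\sum_{k\in\bZ}(2k+1)^{-2}=\pi^2/4$, we get
\[
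|f'(0)|\le\lambda+\frac{8r}{2\pi}\cdot\frac3{r^2}
\le\sigma+\frac{\pi+12/\pi}{r}\le\sigma+\frac7r .\qedhere
\]
\end{proof}

\section{Green's function on the two sides of the arc}\label{sec:green}

After a translation and a rotation we may assume, for the rest of the paper, that $z_0=0$, $n_1=i$ and $n_2=-i$. We use two standard facts.

If no component of $K$ is a single point, then $g$ is continuous on $\bC$, zero on $K$, harmonic in $\bC\setminus K$ and positive in $\Omega$, see \cite[Sections 4.2 and 4.4]{Ran95}.

The second fact is the Schwarz reflection principle. Let $D$ be an open disk centered at $0$, with halves
\[
D_1:=\{t\in D:\ \im t\ge0\},\qquad D_2:=\{t\in D:\ \im t\le0\}.
\]
If a real function is continuous on $D_j$, harmonic in its interior and zero on the real diameter, then it equals $\im h$, where $h$ is holomorphic in $D$, real on the diameter, and $h(0)=0$.

\begin{prop}\label{prop:green}
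In the setting of Theorem \ref{thm:main} we have $M>0$ and
\begin{equation}\label{eq:green}
g(z)\le M|\im z|+o(|z|),\qquad z\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma$ be an analytic parametrization of $K$ with $\gamma(0)=0$ and $\gamma'(0)=1$. If $D$ is small, then $\gamma$ maps $D$ conformally onto a neighborhood of $0$, and for $t\in D$ we have $\gamma(t)\in K$ exactly when $t$ is real. Reflection, applied to each half separately, gives functions $h_1,h_2$ as above with
\begin{equation}\label{eq:reflect}
g\circ\gamma=\im h_1\ \text{ on }D_1,\qquad
g\circ\gamma=-\im h_2\ \text{ on }D_2 .
\end{equation}
The numbers $h_j'(0)$ are real, and $z=\gamma(t)=t+o(|t|)$. Therefore
\begin{equation}\label{eq:expand}
g(z)=\begin{cases}
\phantom{-}h_1'(0)\im z+o(|z|), & z\in\gamma(D_1),\\
-h_2'(0)\im z+o(|z|), & z\in\gamma(D_2).
\end{cases}
\end{equation}
For small $s>0$ we have $is\in\gamma(D_1)$ and $-is\in\gamma(D_2)$. Substituting these points shows that $h_j'(0)=a_j\ge0$, and \eqref{eq:green} follows.

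Finally, $h_1\not\equiv0$ because $g>0$ in $\Omega$. Let $ct^k$ be the first nonzero term of its Taylor series; $c$ is real. Since $\im h_1\ge0$ on $D_1$, we have $c\sin k\theta\ge0$ for all $0<\theta<\pi$. This forces $k=1$ and $a_1=c>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{An auxiliary result and notation}

We need the Bernstein-Walsh estimate \cite[Theorem 5.5.7]{Ran95}, which is the maximum principle applied to $\log|P_n|-ng$ off $K$.

\begin{thm*}[Bernstein-Walsh]
If $K$ is a compact set of positive capacity and $P_n$ is a polynomial of degree at most $n$, then
\begin{equation}\label{eq:BW}
|P_n(z)|\le\|P_n\|_K\,e^{ng(z)},\qquad z\in\bC .
\end{equation}
\end{thm*}

Let
\[
B_n:=\sup\{|P_n'(0)|:\ \deg P_n\le n,\ \|P_n\|_K\le1\}.
\]
This sequence is determined by $K$ and $z_0$. As $M>0$, it suffices to show that each $B_n$ is finite and $\limsup B_n/n\le M$.

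\subsection{Proof}

Fix $R>0$. By \eqref{eq:green},
\[
\eta_n:=n\max_{z\in S_{R/n}}\bigl(g(z)-M|\im z|\bigr)\to0,\qquad n\to\infty .
\]
If $\deg P_n\le n$ and $\|P_n\|_K\le1$, then \eqref{eq:BW} gives
\[
|e^{-\eta_n}P_n(z)|\le e^{nM|\im z|},\qquad z\in S_{R/n}.
\]
Lemma \ref{lem:square}, with $\sigma=nM$ and $r=R/n$, yields
\[
B_n\le e^{\eta_n}\,n\Bigl(M+\frac7R\Bigr).
\]
Thus $\limsup B_n/n\le M+7/R$. Letting $R\to\infty$ proves Theorem \ref{thm:main}.\qed

\section{Systems of smooth arcs and the error term}\label{sec:more}

\subsection{Proof of Theorem \ref{thm:several}}

Section \ref{sec:proof} uses the shape of $K$ only through Proposition \ref{prop:green}, so it is enough to extend that proposition. We use the Kellogg-Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom92}: a conformal map of the unit disk onto the interior of a $C^{1,\alpha}$ Jordan curve extends to a homeomorphism of the closures, and its derivative extends continuously and without zeros to the closed disk.

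Near $0$ the set $K$ is the graph of a $C^{1,\alpha}$ function. Take a small region just above this graph and one just below it, and round off their corners. This gives Jordan domains $U_1,U_2\subset\bC\setminus K$ with $C^{1,\alpha}$ boundaries, such that $\partial U_j$ coincides with $K$ near $0$ and $n_j$ is the inner normal of $U_j$ at $0$.

Let $\gamma_1$ and $\gamma_2$ map the upper and the lower half-plane conformally onto $U_1$ and $U_2$, respectively, with $\gamma_j(0)=0$. By the quoted theorem, $\gamma_j(t)=c_jt+o(|t|)$ with $c_j\ne0$. The inner normals at $0$ correspond, so $c_j>0$, and we rescale $t$ to make $c_j=1$. If $D$ is small, then both maps send its real diameter into $K$, and $\gamma_1(D_1)\cup\gamma_2(D_2)$ is a neighborhood of $0$.

Now \eqref{eq:reflect} and \eqref{eq:expand} hold, for the same reasons, with $\gamma_j$ in place of $\gamma$ on $D_j$. This gives \eqref{eq:green}. Since $0\in\partial\Omega$, one of the domains, say $U_1$, lies in $\Omega$. Then $a_1>0$ as before.\qed

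\subsection{Proof of Theorem \ref{thm:rate}}

On the unit circle it is customary to pass from $P_n(e^{it})$ to $e^{-int/2}P_n(e^{it})$, which has the same growth bound on both sides of the real axis. We use a local version of this device.

Let $\|P_n\|_K\le1$. As $K$ is analytic near $0$, \eqref{eq:reflect} holds with a single conformal map $\gamma$ of $D$, where $\gamma(0)=0$ and $\gamma'(0)=1$. Put
\[
\varphi:=\frac{h_1+h_2}2,\qquad \psi:=\frac{h_1-h_2}2,\qquad
F:=e^{in\psi}\cdot(P_n\circ\gamma).
\]
Then $g\circ\gamma$ equals $\im\psi+\im\varphi$ on $D_1$ and $\im\psi-\im\varphi$ on $D_2$. So \eqref{eq:BW} gives
\[
|F|\le e^{n|\im\varphi|}\quad\text{in }D .
\]
We have $\varphi(0)=0$ and $\varphi'(0)=(a_1+a_2)/2>0$. Hence a local inverse $\varphi^{-1}$ is holomorphic in a neighborhood of some square $S_r$, where $r$ depends only on $K$ and $z_0$. Lemma \ref{lem:square} for $F\circ\varphi^{-1}$ shows that $|F'(0)|\le(n+7/r)\varphi'(0)$. Since $P_n'(0)=F'(0)-in\psi'(0)P_n(0)$, we conclude that
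\[
|P_n'(0)|\le\Bigl(n+\frac7r\Bigr)\frac{a_1+a_2}2+n\,\frac{|a_1-a_2|}2
\le nM+\frac{7M}r .
\]
This is the assertion with $C=7M/r$.\qed

\section{Sharpness}\label{sec:sharp}

The lower bound in the following statement is a special case of \cite[Theorem 2]{KN15}. As in that paper, we enclose $K$ in a curve that touches it at $z_0$. We choose the curve to be analytic, so that its Faber polynomials can be used.

\begin{prop}
In the setting of Theorem \ref{thm:main}, $B_n/n\to M$.
\end{prop}

\begin{proof}
Only $\liminf B_n/n\ge M$ remains to be shown, and we may assume $M=a_1$. Let $\Phi$ map $\Omega$ conformally onto $\{|w|>1\}$ with $\Phi(\infty)=\infty$; here and below such sets include $\infty$. Then $g=\log|\Phi|$. By \eqref{eq:reflect} we can rotate $\Phi$ so that $\Phi\circ\gamma=e^{-ih_1}$ in the interior of $D_1$. The map $e^{-ih_1}$ is conformal near $0$, and its modulus exceeds $1$ exactly when $\im t>0$. Hence $\Psi:=\Phi^{-1}$ extends holomorphically to a neighborhood of $1$, with $\Psi(1)=0$ and $|\Psi'(1)|=1/M$.

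Fix $\delta>0$ and set $\Psi_\delta(w):=\Psi((1+\delta)w-\delta)$. If $|w|\ge1$ and $w\ne1$, then $|(1+\delta)w-\delta|>1$ and so $\Psi_\delta(w)\in\Omega$, while $\Psi_\delta(1)=0\in K$. Thus $\Psi_\delta$ is injective on $\{|w|\ge1\}$ and locally conformal in a neighborhood of this set. By compactness it is conformal on a neighborhood of $\{|w|\ge\rho\}$ for some $0<\rho<1$. Denote its inverse by $\Phi_\delta$, and let $\Gamma_s:=\Psi_\delta(\{|w|=s\})$.

Let $F_n$ be the polynomial part of $\Phi_\delta^n$ at infinity; it has degree $n$. For $z$ outside $\Gamma_\rho$, Cauchy's formula gives
\[
F_n(z)-\Phi_\delta(z)^n=\frac1{2\pi i}\int_{\Gamma_\rho}\frac{\Phi_\delta(\zeta)^n}{\zeta-z}\,d\zeta .
\]
On $\Gamma_1$ the right side and its derivative are $O(\rho^n)$. The exterior of $\Gamma_1$ lies in $\Omega$, so $K$ lies on or inside $\Gamma_1$. Also $0\in\Gamma_1$. Therefore
\[
\|F_n\|_K\le\|F_n\|_{\Gamma_1}=1+O(\rho^n),\qquad
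|F_n'(0)|=\frac{nM}{1+\delta}+O(\rho^n).
\]
It follows that $\liminf B_n/n\ge M/(1+\delta)$ for every $\delta>0$.
\end{proof}

\end{document}
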